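# Summing all excited states: exact late-time laws for bound-state effects on annihilation in the early Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

Excited bound states can dominate the late-time annihilation of particles with long-range interactions. Their effective cross section has so far been obtained numerically from a truncated set of levels. The tool BSFfast, for example, tabulates it for $n\le100$ and $x=m/T\le10^6$ and continues it with a power law. In this work we remove the truncation and derive the large-$x$ behaviour of the full network at frozen couplings, including exponents, logarithms and prefactors. For a fundamental of SU($N$), the sum over all levels reduces to a single integral with a power-suppressed error, and grows as $x^{1-1/(2N^2)}(\ln x)^{-1+1/N^2}$. If the particle is also electrically charged, bound-to-bound transitions change the growth to $x^{2-2/N^2}(\ln x)^{-3+6/N^2}$. For SU(3) the exponents are $17/18$ and $16/9$, on opposite sides of the threshold for freeze-out. For a U(1) force the growth is $x^{1/2}\ln x$. As an application, we obtain the dependence of the superWIMP abundance on the lifetime and charge of a coloured mediator.

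## 1 Introduction

Heavy particles that interact through a light force carrier form metastable bound states in the early Universe. The decay of these states adds to the annihilation rate and can change the predicted dark matter density substantially [2–5]. An arbitrary network of levels can be absorbed into one effective cross section, $\langle\sigma v\rangle_{\rm eff,BSF}$, which accounts for bound-state formation (BSF), ionization, transitions and decay [6,7].

The growth of this quantity with $x=m/T$ decides the fate of the species. It freezes out if $\langle\sigma v\rangle_{\rm eff,BSF}\propto x^\gamma$ with $\gamma<1$, and is depleted indefinitely otherwise. Ref. [8] studied this question numerically. It found $\gamma\approx0.6$ for dark QED and sub-critical growth for dark QCD at constant coupling. For a coloured and electrically charged mediator it found super-critical growth, even without running. BSFfast [1] made such computations widely usable through tables with $n\le100$ and $x\le10^6$, exact rescaling relations in mass and coupling, and a power-law extrapolation.

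The rescaling relations leave a function of temperature undetermined. A finite network cannot fix its late-time form, because ever higher levels take over as the temperature drops. The limiting exponents and their dependence on the gauge group have therefore remained open.

The purpose of this work is to determine them. Starting from the rate equations of Ref. [1] at frozen couplings, we sum all levels and obtain three laws, Eqs. (18), (27) and (29). The main one is Eq. (27), which describes the non-Abelian network with all dipole transitions. It follows from an upper and a lower bound that coincide as $x\to\infty$.

Related analytic work has addressed other parts of the problem. Ref. [9] explained the enhancement of non-Abelian capture in vacuum semi-classically. Ref. [10] derived Kramers-like sums for monopole capture, and Ref. [11] studied freeze-out in a monopole model without a scattering potential. Ref. [12] implements bound-state effects in a relic-density solver, and Ref. [13] gives semi-analytic approximations for a U(1) model. To our knowledge, none of these works obtains the non-Abelian laws derived here.

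Several of our tools are borrowed. The variational principle is Dirichlet's principle for electrical networks [14]. The classical ionization rate is an orbit average of the static singlet-to-octet width of quarkonium [15]. Diffusion in binding energy through a bottleneck is a classic picture of plasma recombination [16].

The paper is organised as follows. Section 2 casts the network and its rates in a form suited to large $n$, and Sec. 3 derives the three laws. Section 4 discusses coverage, a comparison with published numerics, and limitations. Section 5 treats the late-time abundance, and Sec. 6 concludes. The appendices prove the estimates used in the main text.

## 2 Effective description of bound-state effects

We consider a particle $X$ of mass $m$ and spin $s$ with $g_X=(2s+1)N$ internal states, where $N=1$ for U(1). Bound and scattering pairs feel the potentials $-\alpha_b/r$ and $-\alpha_s/r$. For the fundamental representation of SU($N$),
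$$\alpha_b=C_F\alpha,\qquad \alpha_s=-\frac{\alpha}{2N},\qquad \alpha_{\rm BSF}=\frac{C_F\alpha}{N^2}.$$
The derivations allow these couplings, and the coupling $\alpha_h$ in the decay vertex, to be independent constants. As in Ref. [1], we keep spin-singlet states, and only $s$-states decay. We define
$$q=\frac1\nu=1-\frac{\alpha_s}{\alpha_b},\qquad k=q-1,\qquad y=\frac{|E_1|}{T}=\frac{\alpha_b^2x}{4},\qquad u=\frac{|E_n|}{T}=\frac{y}{n^2}. \tag{1}$$
For SU($N$) this gives $\nu=1-1/N^2$.

All limits are $y\to\infty$ at fixed couplings, and $\simeq$ means that the ratio tends to one. The symbols $C,c,p$ denote positive constants independent of $y$, $n$ and $\ell$.

### 2.1 Effective cross section

Label the levels by $i=(n,\ell)$ and set $w_i=(2\ell+1)e^u$. With the Maxwell distribution normalised to unity, the Milne relation turns the effective cross section of Refs. [1,6,7] into
$$\langle\sigma v\rangle_{\rm eff,BSF}=\frac{(16\pi y)^{3/2}}{g_X^2(m\alpha_b)^3}\,\mathcal G,\qquad \mathcal G=\sum_i w_i\Gamma^{\rm ion}_iR_i. \tag{2}$$
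The efficiency factors $0\le R_i\le1$ solve
$$LR-\Gamma^{\rm ion}R+\Gamma^{\rm dec}(1-R)=0,\qquad (Lf)_i=\sum_j\Gamma_{i\to j}(f_j-f_i). \tag{3}$$

Two properties of this system allow us to avoid inverting it. First, detailed balance gives $w_i\Gamma_{i\to j}=w_j\Gamma_{j\to i}$. Equation (3) is therefore the stationarity condition of the convex functional
$$\mathcal E[f]=\sum_iw_i\Big[\Gamma_i^{\rm ion}f_i^2+\Gamma_i^{\rm dec}(1-f_i)^2+\tfrac12\sum_j\Gamma_{i\to j}(f_j-f_i)^2\Big].$$
Inserting Eq. (3) gives $\mathcal E[R]=\sum_i w_i\Gamma_i^{\rm dec}(1-R_i)=\mathcal G$. Hence
$$\mathcal G=\min_f\mathcal E[f], \tag{4}$$
and every trial function yields an upper bound.

Adding levels adds non-negative terms to $\mathcal E$, so $\mathcal G$ increases with the cutoff $n_{\max}$. (Monotonicity in the transition rates was shown in Ref. [6].) A finitely supported $f$ bounds $\mathcal G$ independently of $n_{\max}$, so the limit $n_{\max}\to\infty$ exists. Our bounds for networks with transitions hold uniformly for $n_{\max}\ge\sqrt y$, and thus also in this limit.

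Second, suppose that a function $g$ satisfies
$$Lg-\Gamma^{\rm ion}g+\Gamma^{\rm dec}(1-g)\ge0 \tag{5}$$
on a finite set of levels, and $g\le R$ outside it. Then $g\le R$ everywhere. Indeed, at a positive maximum of $g-R$ one would have $(L-\Gamma^{\rm ion}-\Gamma^{\rm dec})(g-R)<0$, contradicting Eqs. (3) and (5). This comparison principle yields lower bounds.

### 2.2 Closed form expressions

We measure lengths in units of $2/(m\alpha_b)$ and energies in units of $m\alpha_b^2/2$. Then
$$H_b=-\tfrac12\Delta-\frac1r,\qquad H_s=H_b+\frac qr,\qquad E_n=-\frac1{2n^2},\qquad \beta\equiv\frac1T=2y.$$
The ionization, transition and decay rates of Ref. [1] carry the prefactors
$$a=\tfrac23N^2\alpha_{\rm BSF}\,m\alpha_b^4,\qquad b=\tfrac23Q^2\alpha_{\rm em}\,m\alpha_b^4,\qquad d=\tfrac{2s+1}{8}C_F\alpha_h^2\,m\alpha_b^3, \tag{6}$$
where $Q$ is the electric charge and $\Gamma^{\rm dec}_{n\ell}=\delta_{\ell0}\,d/n^3$.

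**Ionization.** For $k>0$ the scattering states of $H_s$ are complete. With $\Omega=H_s-E_n$ and the bound-state wavefunction $\psi$, the ionization rate is therefore
$$\Gamma^{\rm ion}_{n\ell}=a\,\Big\langle\mathbf r\psi\Big|\frac{\Omega^3}{e^{\beta\Omega}-1}\Big|\mathbf r\psi\Big\rangle. \tag{7}$$
Replacing $\Omega$ by the potential difference $q/r$ and averaging over a Kepler orbit gives, with $\lambda=\ell^2/n^2$,
$$\Gamma^{\rm cl}_{n\ell}=\frac{aq^3}{n^2}F_\lambda(qu),\qquad F_\lambda(\zeta)=\int_0^\pi\frac{d\xi}{\pi}\Big[\exp\Big(\frac{2\zeta}{1+\sqrt{1-\lambda}\cos\xi}\Big)-1\Big]^{-1}. \tag{8}$$
Expanding the Bose factor, and using Laplace's method at $\xi=0$, respectively, one finds
$$F_0(\zeta)=\sum_{j\ge1}\operatorname{erfc}\sqrt{j\zeta},\qquad F_\lambda(\zeta)\simeq\frac{e^{-\zeta(1+\lambda/4)}}{\sqrt{\pi\zeta}}\quad(\zeta\to\infty,\ \lambda\zeta\text{ bounded}). \tag{9}$$

We need this replacement in a regime where the rate is exponentially small, so its error must be controlled. Appendix A proves that for $u\ge1$
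$$\Big|\sqrt{\Gamma^{\rm ion}_{n\ell}}-\sqrt{\Gamma^{\rm cl}_{n\ell}}\Big|\le C\,u^pe^{-u/2}n^{-2}\qquad(\ell\le n/2), \tag{10}$$
$$\Gamma^{\rm ion}_{n\ell}\le Cn^{-2}\Big[u^{-1/2}e^{-qu(1+c\lambda)}+u^pe^{-u}n^{-2}\Big]\qquad(\text{all }\ell). \tag{11}$$
It also proves that deep levels are negligible. For any fixed $\delta,M>0$,
$$\sum_{i:\ u\ge y^\delta}w_i\Gamma_i^{\rm ion}=O(y^{-M}). \tag{12}$$

**Transitions.** Let $\mu_i$ be the spectral measure of $\omega=E_n-H_b$ in the state $\mathbf r\psi$. A transition changes $u$ by $\eta=\beta\omega$. Emission and absorption are both described by
$$\Gamma(d\omega)=\frac b\beta\,\omega^2B(\eta)\,\mu_i(d\omega),\qquad B(\eta)=\frac{\eta}{1-e^{-\eta}}. \tag{13}$$
The operator $L$ contains the part of this measure that ends on levels with $n\le n_{\max}$.

The moments $S_j=\int\omega^jd\mu_i$ obey the dipole sum rules (Ref. [17] and Appendix B)
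$$S_2=\frac1{n^2},\qquad S_3=0,\qquad S_4=\frac{3n^2-\ell(\ell+1)}{2n^5(\ell+\frac32)(\ell+1)(\ell+\frac12)\ell(\ell-\frac12)},\qquad S_6\le\frac{CS_4}{\ell^6}. \tag{14}$$
The second and third relations require $\ell\ge1$, and the last requires $\ell\ge3$.

Finally, let $h\propto e^{-u/2}$. The transitions omitted from $L$ all increase $h$, so
$$-Lh+\Gamma^{\rm dec}h\ge\varrho\,h,\qquad \varrho_i\equiv\Gamma^{\rm dec}_i+b\int\frac{\omega^3\,d\mu_i}{1+e^{-\eta/2}}. \tag{15}$$
Appendix B shows that for large $y$ and all levels with $u\ge1$,
$$0<1/\varrho_i\le Cn^3\big(\ell^5/y+\ell^2+1\big). \tag{16}$$

## 3 Late-time scaling of the effective cross section

### 3.1 Non-Abelian interaction without transitions

For $Q=0$ only $s$-states contribute. With $A_n=\Gamma_{n0}^{\rm ion}/\Gamma_{n0}^{\rm dec}$, Eq. (2) becomes
$$\langle\sigma v\rangle_{\rm eff,BSF}=\sigma_0\sum_{n\ge1}\frac{2y}{n^3}\,\frac{e^uA_n}{1+A_n},\qquad \sigma_0=\frac{4\pi^{3/2}C_F\alpha_h^2\sqrt y}{(2s+1)N^2m^2}. \tag{17}$$
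The classical value of $A_n$ is $A_n^{\rm cl}=\Lambda F_0(qu)/\sqrt u$, with $\Lambda=q^3a\sqrt y/d$. We bound the error of using it in three ranges.

- For $u\ge y^\delta$ both sums are negligible, by Eqs. (9) and (12).
- For $u\le1$ we use that the rate (7) increases with temperature. Equation (10) at $u=1$ then gives $A_n,A_n^{\rm cl}\ge cn\ge c\sqrt y$. The two sums differ by $O(y^{-1/2})$.
- For $1\le u\le y^\delta$, Eq. (10) gives $\epsilon_n\equiv|\sqrt{A_n}-\sqrt{A_n^{\rm cl}}|\le y^{-1/4+O(\delta)}e^{-u/2}$. Moreover,
$$\Big|\frac{A_n}{1+A_n}-\frac{A_n^{\rm cl}}{1+A_n^{\rm cl}}\Big|\le\epsilon_n^2+2\epsilon_n(A_n^{\rm cl})^{\nu/2},\qquad (A_n^{\rm cl})^{\nu/2}\le Cy^{\nu/4}e^{-u/2}.$$
The exponentials cancel the weight $e^u$, and the sums differ by at most $y^{-(1-\nu)/4+O(\delta)}$.

The logarithmic derivative of the classical summand with respect to $n$ is $O((1+u)/n)$. Replacing $\sum_n2y/n^3$ by $\int du$ thus costs a relative error $y^{-1/2+O(\delta)}$, which is smaller still. For every $0<\nu<1$ and $\delta>0$ we obtain
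$$\boxed{\ \langle\sigma v\rangle_{\rm eff,BSF}=\sigma_0\Big[I(\Lambda)+O\big(y^{-(1-\nu)/4+\delta}\big)\Big],\qquad I(\Lambda)=\int_0^\infty\frac{e^u\,du}{1+\sqrt u/[\Lambda F_0(qu)]}.\ } \tag{18}$$
For SU(3) with a single coupling,
$$\sigma_0=\frac{32\pi^{3/2}\alpha^3\sqrt x}{81(2s+1)m^2},\qquad \Lambda=\frac{27\alpha\sqrt x}{4(2s+1)},\qquad q=\frac98,$$
and the relative error is $O(y^{-17/36+\delta})$.

To extract the growth, define $u_0$ by $\sqrt{\pi q}\,u_0e^{qu_0}=\Lambda$ and put $u=u_0+t$. By Eq. (9), the integrand divided by $e^{u_0}$ tends to $e^t/(1+e^{qt})$. It is bounded by $C\min(e^t,e^{-kt})$, so
$$I(\Lambda)\simeq\frac{\pi\nu}{\sin\pi\nu}\Big(\frac{\Lambda}{\sqrt{\pi\nu}\,\ln\Lambda}\Big)^{\nu},\qquad \langle\sigma v\rangle_{\rm eff,BSF}\propto x^{(1+\nu)/2}(\ln x)^{-\nu}. \tag{19}$$

The exponent has a simple origin. Shallow levels are in ionization equilibrium, and their contribution grows as $e^u$. Capture into deeper levels must overcome the repulsion and falls as $e^{-ku}$. The sum is dominated by the crossover between the two.

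### 3.2 Non-Abelian interaction with transitions

We now take $Q\ne0$ and $3/5<\nu<1$, which includes SU($N$) for every $N\ge2$. The crossover is then set by the competition between ionization and radiative cooling.

**The relevant levels.** Define $u_*$, $n_*$ and $\ell_*$ by
$$u_*^6\,e^{qu_*}=\frac{64}{3\sqrt\pi}\,\frac ab\,y^2,\qquad n_*=\sqrt{\frac y{u_*}},\qquad \ell_*=\frac{2\sqrt{\nu y}}{u_*}. \tag{20}$$
Thus $u_*\simeq2\nu\ln y$ and $y^{1/3}\ll\ell_*\ll n_*$. We use the coordinates $t=u-u_*$ and $z=\ell/\ell_*$. A *window* is any fixed compact set of $(t,z)$ with $z>0$.

In a window, the error in Eq. (10) is of relative size $y^{1/2-\nu+o(1)}\to0$. Equations (8) and (9) give
$$\Gamma^{\rm ion}\simeq D_*\,z^{-5}e^{-q(t-t_c)},\qquad t_c(z)=\nu\ln\big(z^5e^{-z^2}\big),\qquad D_*=\frac{3by}{2n_*^3\ell_*^5}. \tag{21}$$
The definition of $u_*$ was chosen to produce this prefactor.

For smooth functions $g(t)$ and $\vartheta(z)$ with bounded derivatives, the sum rules imply (Appendix B)
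$$Lg=D_*\big[z^{-5}(g''+g')+o(1)\big],\qquad L\vartheta=o(D_*), \tag{22}$$
uniformly in a window. The pair therefore diffuses in binding energy at effectively fixed angular momentum.

Sums over a window become integrals according to
$$D_*\sum_iw_i\ \to\ \mathcal G_*\int z\,dz\int e^t\,dt,\qquad \mathcal G_*=\frac{3b\,e^{u_*}}{2\ell_*^3}=y^{2\nu-3/2+o(1)}. \tag{23}$$

Equations (21) and (22) lead us to consider $\mathcal R''+\mathcal R'=e^{-qt}\mathcal R$. The solution that rises from 0 to 1 is
$$\mathcal R(t)=\frac{2\nu^\nu}{\Gamma(\nu)}\,e^{-t/2}K_\nu\big(2\nu e^{-qt/2}\big).$$
The small-argument expansion of $K_\nu$, together with integration by parts, gives
$$j_\nu\equiv\lim_{t\to\infty}e^t\mathcal R'=\nu^{2\nu}\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}=\int e^{-kt}\mathcal R\,dt=\int\big(e^t\mathcal R'^2+e^{-kt}\mathcal R^2\big)dt. \tag{24}$$
It remains to show that this local problem determines the whole network.

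**Lower bound.** We first show that a pair which has passed the crossover almost always decays. Multiplying Eqs. (11) and (16), and maximising over $\ell$, we find for $t\ge0$
$$\frac{\Gamma^{\rm ion}}{\varrho}\le C\Big[e^{-qu}\big(y^2u^{-6}+y^{3/2}\big)+y\,u^pe^{-u}\Big]\le C_0e^{-t/2}.$$
The last step uses Eq. (20) and $2\nu>1$. We may take $C_0\ge1$.

By Eq. (15), the function $g=1-C_0e^{-t/2}$ satisfies Eq. (5) for $t\ge0$. It is negative for $t<0$. Hence
$$R_i\ge1-C_0e^{-t/2}\qquad\text{for all levels.} \tag{25}$$

Next, fix $z_0>0$ and small $\epsilon,\delta>0$. Let $t_1$ be the maximum of $t_c$ on $|z-z_0|\le\delta$. Choose a smooth $\vartheta(z)\ge0$ that vanishes near $z_0$ and equals 1 for $|z-z_0|\ge\delta$, and set
$$g=\mathcal R(t-t_1)-\epsilon-\vartheta(z).$$
In the window $|t|\le M$, $|z-z_0|\le\delta$, Eqs. (21) and (22) give
$$Lg-\Gamma^{\rm ion}g\ge D_*\big[\epsilon\,z^{-5}e^{-q(t-t_c)}+o(1)\big]>0.$$

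For sufficiently large fixed $M$ we also have $g\le R$ outside this window. For $|z-z_0|>\delta$ or $t<-M$, the function $g$ is negative. For $t>M$, Eq. (25) gives $g\le1-\epsilon\le R$. The comparison principle therefore yields $R\ge g$.

Letting $\epsilon,\delta\to0$, we obtain $\liminf R\ge\mathcal R(t-t_c(z))$ at every $(t,z)$. All terms in Eq. (2) are positive, so Fatou's lemma and Eqs. (21), (23) and (24) give
$$\liminf\frac{\mathcal G}{\mathcal G_*}\ge j_\nu\int_0^\infty z^{-4}e^{t_c(z)}dz=\frac{j_\nu}{2}\,\nu^{-(5\nu-3)/2}\,\Gamma\Big(\frac{5\nu-3}{2}\Big). \tag{26}$$

**Upper bound.** We insert a cut-off version of $\mathcal R(t-t_c(z))$ into Eq. (4). Appendix C shows that the levels outside the windows contribute negligibly. The last integral in Eq. (24) then bounds $\limsup\mathcal G/\mathcal G_*$ by the same constant as in Eq. (26).

Combining the two bounds with Eq. (2), we arrive at
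$$\boxed{\ \langle\sigma v\rangle_{\rm eff,BSF}\simeq\frac{4\pi^{3/2}Q^2\alpha_{\rm em}\alpha_b}{g_X^2m^2}\;\frac{\Gamma(1-\nu)\,\Gamma\big(\frac{5\nu-3}{2}\big)}{\nu^{\nu/2}\,\Gamma(1+\nu)}\;u_*^3\,e^{u_*}.\ } \tag{27}$$
Here $u_*$ solves Eq. (20), with $a/b=C_F\alpha/(Q^2\alpha_{\rm em})$. In particular,
$$\langle\sigma v\rangle_{\rm eff,BSF}\propto|Q|^{2(1-\nu)}\,x^{2\nu}\,(\ln x)^{3-6\nu}. \tag{28}$$

The decay constant $d$ has dropped out. The rate is limited by the cooling of eccentric orbits with $n\sim\sqrt{y/\ln y}$ and $\ell\sim\sqrt y/\ln y$.

### 3.3 Abelian interaction

For U(1) we have $H_s=H_b$, $b=\frac23m\alpha^5$ and $d=\frac{2s+1}{4}m\alpha^5$. Ionization is now the continuum part of Eq. (13).

Here we use Kramers' formula [17,18] as an input. The shell sum $\sum_\ell(2\ell+1)\,\omega^4\mu_{n\ell}$ equals $2G/(\sqrt3\pi n^3)$ times $n'^{-3}$ for a final shell $n'$, or times $dE$ for a final continuum energy $E$. The Gaunt factor $G$ is bounded, and it tends to one in the continuum for $n\to\infty$, $E\to0$. Thus
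$$\sum_\ell w_{n\ell}\Gamma_{n\ell}^{\rm ion}=\frac{2b}{\sqrt3\pi n^3}\int_0^\infty\frac{G\,e^{-\varepsilon}\,d\varepsilon}{(u+\varepsilon)(1-e^{-u-\varepsilon})}.$$
For $n,u\gg1$ this is $2b/(\sqrt3\pi ny)$. Its sum over $u\ge1$ is asymptotic to $\mathcal G_1=b\ln y/(\sqrt3\pi y)$, the familiar logarithm of hydrogen recombination [19]. We need to show that the efficiency factors do not alter it.

For the lower bound, take $h=e^{-(u-1)/2}$. Its extension to the continuum exceeds one, so
$$Lh+\Gamma^{\rm ion}(1-h)-\Gamma^{\rm dec}h\le-\varrho h<0\qquad(u\ge1).$$
Equation (5) gives $R\ge1-h$, and therefore $\liminf\mathcal G/\mathcal G_1\ge1$.

For the upper bound, take $f=\min(u/\delta,1)$ in Eq. (4). The ionization term is $\mathcal G_1(1+o(1))$, because the integral above is $O(1/u)$ for $u\le1$. The decay term is $O(1/y)$. A transition contributes only if its upper shell has $u<\delta$, and each such shell adds at most
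$$\frac C{n^3}\sum_{n'<n}\frac{(1+1/\eta)\min(1,\eta/\delta)^2}{n'^3\omega}\le\frac{C}{n^3}\,(\ln y+C_\delta).$$
Since $\sum_{u<\delta}n^{-3}\simeq\delta/(2y)$, the total is $O(\delta)\,\mathcal G_1$. Letting $\delta\to0$ gives
$$\boxed{\ \langle\sigma v\rangle_{\rm eff,BSF}\simeq\frac{128\sqrt\pi}{3\sqrt3}\,\frac{\alpha^2}{g_X^2m^2}\,\sqrt y\,\ln y.\ } \tag{29}$$
The local slope of this expression is $1/2+1/\ln y$. The value $0.6$ fitted in Ref. [8] is therefore a finite-temperature slope, and the limiting exponent is $1/2$.

## 4 Coverage and limitations

### 4.1 Model coverage

Table 1 matches the three laws to the models of Ref. [1]. None of them is a pure power. An extrapolation with a constant fitted exponent therefore eventually departs from the solution of the rate equations by an unbounded factor.

| Interaction | BSFfast models | Growth | $N=3$ |
|---|---|---|---|
| U(1) | `dQED-S`, `dQED-F`, `QED-S` | $x^{1/2}\ln x$ | – |
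| SU($N$) | `dQCD-S`, `dQCD-F` | $x^{1-\frac1{2N^2}}(\ln x)^{-1+\frac1{N^2}}$ | $x^{17/18}(\ln x)^{-8/9}$ |
| SU($N$) with charge | `QCD-SU/SD/FU/FD`, frozen coupling | $x^{2-\frac2{N^2}}(\ln x)^{-3+\frac6{N^2}}$ | $x^{16/9}(\ln x)^{-7/3}$ |

*Table 1: Late-time growth of $\langle\sigma v\rangle_{\rm eff,BSF}$ with all levels included.*

The results differ in how quickly they become accurate. Equation (18) has a power-suppressed error and is the natural continuation of the dark QCD tables. Equations (19), (27) and (29) are leading asymptotics, for which we have not derived an error bound at finite $x$. For SU(3) the approach is expected to be slow, because the tail $e^{-ku}$ with $k=1/8$ is long. These three formulae should not replace the tables inside the tabulated range.

We have not treated running couplings. Nor have we added effects absent from the network of Ref. [1], such as screening and scattering on the plasma.

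### 4.2 Limitations from unitarity violation

The classical rate (8) also predicts where perturbative capture violates unitarity. This provides an independent check against published numerics.

Capture from the $s$-wave accounts for one third of the rate into $\ell=1$. Without the Bose factor, $F_0(qu)$ reduces to $\operatorname{erfc}\sqrt{qu}$, and
$$\sum_n\frac{aq^3}{n^2}\,e^u\operatorname{erfc}\sqrt{qu}\simeq\frac{aq^3}{\sqrt{\pi y}}\operatorname{artanh}\sqrt\nu .$$
Multiplied by the prefactor in Eq. (2) for scalars, this is the thermal average of $\sigma v=4\pi P/(m^2v)$ with
$$P=\frac{16}{3}\,\frac{\alpha_{\rm BSF}(\alpha_b-\alpha_s)^3}{v}\operatorname{artanh}\sqrt\nu=\frac{N^2-1}{3}\operatorname{arccosh}(N)\,\frac{\alpha^4}{v}. \tag{30}$$
For SU(3), the unitarity limit $P=1$ lies at
$$\log_{10}\alpha=-0.168-0.250\,\log_{10}(1/v).$$
The fit of Ref. [1], based on levels up to $n=4000$, has the coefficients $-0.166$ and $-0.251$.

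The velocities relevant in Sec. 3 are of order $x^{-1/2}$, up to logarithms. The non-Abelian laws thus describe the physical cross section in the range $1\ll y\ll\alpha^{-6}$, which becomes arbitrarily wide at weak coupling. At lower temperatures the capture rates must be unitarised [10,11].

## 5 Phenomenological application

During radiation domination with a fixed number of degrees of freedom, the yield after chemical decoupling obeys
$$\frac{dY^{-1}}{dx}\propto\frac{\langle\sigma v\rangle_{\rm eff}}{x^2}.$$
Direct annihilation grows only as $x^{1/2}$ and is subleading in all three cases.

Without transitions, Eq. (19) makes the right-hand side integrable for every finite $N$. The perturbative rate equations thus lead to freeze-out, but only very slowly:
$$Y(x)-Y(\infty)\propto x^{-1/(2N^2)}(\ln x)^{-\nu}.$$
For SU(3) the exponent is $-1/18$. This small margin explains why mild running suffices to make dark QCD super-critical, as observed in Ref. [8].

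With transitions, $2\nu\ge3/2$ for all $N\ge2$, so any non-zero charge makes the growth super-critical. For SU(3),
$$Y\propto|Q|^{-2/9}\,x^{-7/9}(\ln x)^{7/3}. \tag{31}$$

In the superWIMP scenario of Refs. [1,8], the mediator decays into dark matter when the Hubble rate drops to its width $\Gamma_{\tilde q\to q\chi}$. This happens at $x\propto\Gamma_{\tilde q\to q\chi}^{-1/2}$. At fixed mediator mass and frozen coupling, the dark matter mass that gives the observed density therefore scales as
$$m_\chi\propto|Q|^{2/9}\,\Gamma_{\tilde q\to q\chi}^{-7/18} \tag{32}$$
up to logarithms. The ratio of the top-philic to the bottom-philic value tends to $2^{2/9}\approx1.17$. Both trends agree in direction with the numerical contours of Ref. [1], which include running.

## 6 Conclusion

We have determined the late-time effective cross section of the untruncated dipole network at frozen couplings. For SU($N$) without transitions it is given by one integral and grows with exponent $1-1/(2N^2)$. With electromagnetic transitions the exponent is $2-2/N^2$, and matching bounds fix the logarithm and the prefactor. For U(1) the growth is $x^{1/2}\ln x$.

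These laws replace fitted slopes, extend to every $N$, and identify the levels that control the depletion. The natural next steps are the subleading terms in Eq. (27) and the inclusion of running.

## A Estimates of the ionization rate

### A.1 Reduction to a radial average

We have $\Omega\,\mathbf r\psi=\boldsymbol\chi\equiv q\hat{\mathbf r}\psi-\nabla\psi$ and $\|\nabla\psi\|=1/n$. Introduce
$$\boldsymbol\rho=\frac{\mathbf r}{n^2},\qquad \hat W=\frac{2q}{\rho},\qquad \hat\Omega=2n^2\Omega=2n^2(H_b-E_n)+\hat W\ge1.$$
Let $\Phi(v)=[v/(e^{uv}-1)]^{1/2}$ for $v\ge1$, multiplied by a smooth cutoff that vanishes below $v=1-1/(2u)$. For $u\ge1$, each Schwartz seminorm of $\Phi$ is at most $Cu^pe^{-u/2}$. Equation (7) reads
$$\Gamma^{\rm ion}=\frac{a}{2n^2}\,\|\Phi(\hat\Omega)\boldsymbol\chi\|^2.$$

For non-real $\zeta$, put $\mathbf U=\hat{\mathbf r}/(\hat W-\zeta)=\boldsymbol\rho/(2q-\zeta\rho)$. The Schrödinger equation gives
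$$(\hat\Omega-\zeta)\,\mathbf U\psi=\hat{\mathbf r}\psi-2(\partial_{\rho_j}\mathbf U)\,\partial_{r_j}\psi-n^{-2}(\Delta_\rho\mathbf U)\psi .$$
Since $|2q-\zeta\rho|\ge2q|{\rm Im}\,\zeta|/|\zeta|$, both derivatives of $\mathbf U$ are bounded by $C(1+|\zeta|)^4/|{\rm Im}\,\zeta|^3$. Hence
$$\big\|\big[(\hat\Omega-\zeta)^{-1}-(\hat W-\zeta)^{-1}\big]\hat{\mathbf r}\psi\big\|\le\frac{C(1+|\zeta|)^4}{n\,|{\rm Im}\,\zeta|^4}.$$

The Helffer–Sjöstrand formula [20] states that, for self-adjoint $H$,
$$\Phi(H)=\frac1\pi\int\bar\partial\tilde\Phi(\zeta)\,(H-\zeta)^{-1}d^2\zeta .$$
The extension $\tilde\Phi$ can be chosen with $|\bar\partial\tilde\Phi|\le C_\Phi|{\rm Im}\,\zeta|^4(1+|\zeta|)^{-8}$, where $C_\Phi$ is controlled by finitely many seminorms of $\Phi$. It follows that, for every $\ell$,
$$\|\Phi(\hat\Omega)\boldsymbol\chi\|=q\,\|\Phi(\hat W)\psi\|+O\big(u^pe^{-u/2}/n\big). \tag{33}$$

### A.2 The radial average

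The probability measure $|\psi|^2d^3r/\rho$ is the Laguerre weight in the variable $2n\rho$, multiplied by the square of $L^{2\ell+1}_{n-\ell-1}$. Let $e_j$, with $j>\ell$, be the orthonormal Laguerre polynomials of degree $j-\ell-1$. Their recurrence relation represents $\rho$ as the tridiagonal matrix
$$\rho_{jj}=\frac jn,\qquad \rho_{j,j+1}=\frac{\sqrt{j(j+1)-\ell(\ell+1)}}{2n}.$$
In this basis $\|\Phi(\hat W)\psi\|=\|\Psi(\rho)e_n\|$, where $\Psi(\rho)=\sqrt\rho\,\Phi(2q/\rho)$. The function $\Psi$ is smooth and compactly supported, and it obeys the same seminorm bounds as $\Phi$.

**The case $\ell\le n/2$.** Extend the matrix by zero to all integers $j$. Compare it with the constant matrix $\rho_0$ that has diagonal entries 1 and off-diagonal entries $\frac12\sqrt{1-\lambda}$. The entries of the two matrices differ by at most $C(1+|j-n|)/n$.

In Fourier space, $\rho_0=1+\sqrt{1-\lambda}\cos\xi$ and $j-n=-i\partial_\xi$. Thus $\|(j-n)e^{i\tau\rho_0}e_n\|\le|\tau|$, and Duhamel's formula gives
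$$\|(e^{i\tau\rho}-e^{i\tau\rho_0})e_n\|\le C|\tau|(1+|\tau|)/n.$$
Integrating against the Fourier transform of $\Psi$, we may replace $\rho$ by $\rho_0$ with an error $O(u^pe^{-u/2}/n)$. Since $\|\Psi(\rho_0)e_n\|^2=2qF_\lambda(qu)$, Eq. (33) yields Eq. (10).

Equation (11) follows in this case from
$$\frac{2}{1+\sqrt{1-\lambda}\cos\xi}\ge1+\frac{\lambda}{8}+\frac{1-\cos\xi}{8}.$$

**The case $\ell>n/2$.** For large $n$, the matrix $\rho-1$ restricted to $|j-n|\le n/200$ has norm below $0.88$. Therefore $\|(\rho-1)^Ke_n\|\le0.88^K$ for $K=\lfloor n/200\rfloor$. By Chebyshev's inequality, the spectral weight of $\rho>1.9$ is exponentially small in $n$.

For $\rho\le1.9$ we have $\Psi^2\le Ce^{-qu/0.95}$. Together with Eq. (33), this proves Eq. (11) with $c=1/20$. Bounded values of $n$ are absorbed in the constant.

### A.3 Deep levels

For $u,y\ge1$, Eq. (7) implies $e^u\Gamma^{\rm ion}\le C\langle\boldsymbol\chi|e^{-yH_s}|\boldsymbol\chi\rangle$. The heat kernel is positive and symmetric, so this expectation value is at most $\int|\boldsymbol\chi|^2\,(e^{-yH_s}1)\,d^3r$.

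Let $r_B$ be the maximal displacement of a Brownian path up to time $y$. The Feynman–Kac formula gives, for any $M$,
$$(e^{-yH_s}1)(\mathbf r)\le\mathbb E\,e^{-ky/(r+r_B)}\le C_M\,\frac{r^M+y^{M/2}}{y^M}.$$
The matrix representation above gives $\langle r^M\rangle\le C_Mn^{2M}$. By Eq. (34) below, the same bound holds for $\int r^M|\boldsymbol\chi|^2d^3r$. Hence
$$e^u\Gamma^{\rm ion}\le C_M\big(u^{-M}+y^{-M/2}\big).$$
There are at most $y^{3/2}$ states with $u\ge1$, and $M$ is arbitrary. This proves Eq. (12).

## B Estimates of the transition rates

**Sum rules.** Successive applications of $H_b-E_n$ to $\mathbf r\psi$ give
$$-\nabla\psi,\qquad \frac{\mathbf r}{r^3}\psi,\qquad -\partial_j\Big(\frac{\mathbf r}{r^3}\Big)\partial_j\psi .$$
Thus $S_2=1/n^2$, $S_3=-2\pi|\psi(0)|^2$, $S_4=\langle r^{-4}\rangle$ and $S_6\le4\int r^{-6}|\nabla\psi|^2d^3r$. Integration by parts gives
$$\int g\,|\nabla\psi|^2d^3r=\big\langle2(E_n+1/r)\,g+\tfrac12\Delta g\big\rangle, \tag{34}$$
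so $S_6\le8\langle r^{-7}\rangle+60\langle r^{-8}\rangle$ for $\ell\ge3$.

The Kramers–Pasternack recursion [21] implies, for $1\le j\le2\ell$,
$$\langle r^{-j-2}\rangle\le\frac{4(2j-1)}{j\,[(2\ell+1)^2-j^2]}\,\langle r^{-j-1}\rangle .$$
With the standard value of $\langle r^{-4}\rangle$ [17], this establishes Eq. (14). Writing $\nabla\psi$ in momentum space also shows that $S_2$ is shared between $\ell+1$ and $\ell-1$ in the ratio $(\ell+1):\ell$.

**Proof of Eq. (16).** For $\ell\ge1$, the relation $S_3=0$ turns Eq. (15) into the positive expression
$$\varrho=\frac b2\int|\omega|^3\tanh\frac{|\eta|}{4}\,d\mu .$$
For $\ell\ge3$, the bound $\tanh v\ge v/(1+v)$ and Jensen's inequality give
$$\varrho\ge\frac{b\beta S_4}{2\,(4+\beta\sqrt{S_6/S_4})},$$
which implies Eq. (16).

For $\ell=1,2$ it suffices to keep the lines $np\to1s$ and $nd\to2p$. They have $\omega\ge5/72$ and squared dipole elements of at least $c/n^3$ [17].

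For $\ell=0$, the negative part of the integral in Eq. (15) is at most $2bS_2/\beta$ in magnitude. Since $n\le\sqrt y$, we get $\varrho\ge d/n^3-b/(yn^2)\ge d/(2n^3)$ for large $y$.

**Proof of Eq. (22).** Uniformly for real $\eta$,
$$B(\eta)\,[g(t+\eta)-g(t)]=g'\eta+\tfrac12(g''+g')\eta^2+O(|\eta|^3).$$
In a window, the transitions omitted from $L$ have $|\eta|\ge1$. For them the same equation holds with its left-hand side replaced by zero. Integrating with Eq. (13) gives
$$Lg=byS_4\Big[g''+g'+O\big(\beta\sqrt{S_6/S_4}\big)\Big].$$
Here $byS_4\simeq D_*z^{-5}$, and the error is $O(y/\ell_*^3)\to0$.

For $\vartheta(z)$ we use $|B(\eta)-1|\le|\eta|$, which on the omitted transitions also holds with $B$ replaced by zero. The branching ratio of $S_2$ and a second-order expansion in $\Delta z=\pm1/\ell_*$ give
$$|L\vartheta|\le C\Big[\frac{S_2}{\beta\ell_*^2}+\frac{\sqrt{S_2S_4}}{\ell_*}\Big]=D_*\,O\big(u_*^{-7/4}\big). \tag{35}$$

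## C Upper bound for the network with transitions

Fix $Z>1$ and a smooth $\phi$ that rises from 0 at $-M$ to 1 at $M$. Put
$$\bar t_c(z)=t_c(\min(z,Z)),\qquad \tau_\ell=\max\{u_*+\bar t_c(z),\,M+1\},\qquad f_{n\ell}=\phi(u-\tau_\ell).$$
Then $f=0$ for $u\le1$. The value $\tau_\ell=M+1$ is taken for $\ell\le\ell_1=y^{1/10+o(1)}$. The step $\Delta_\ell=\max|\tau_{\ell\pm1}-\tau_\ell|$ is at most $C/\ell$, and it vanishes for $\ell<\ell_1-1$ and for $\ell>Z\ell_*+1$. Constants in this appendix may depend on $Z$ and $\phi$.

**Decay term.** Only $s$-states with $u\le2M+1$ contribute. The result is $O(1/y)=o(\mathcal G_*)$.

**Ionization term.** Equation (12) removes the levels with $u\ge y^\delta$. On the remaining levels, the second term of Eq. (11) sums to $y^{-1/2+O(\delta)}=o(\mathcal G_*)$. The first term, summed over $\ell\le\ell_1$, gives
$$O\big(\ell_1^2y^{-1/2}\big)=y^{-3/10+o(1)},$$
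which is $o(\mathcal G_*)$ because $\nu>3/5$.

For $\ell>\ell_1$, the first term corresponds to a density in $dz\,dt$, in units of $\mathcal G_*$, that is bounded by
$$Cz\,(1+|t|)\,e^{-kt-cz^2}\qquad\text{on }\ t\ge\bar t_c(z)-M.$$
Here we used $u_*/u\le1+|t|$, and $u\ge u_*/2$ for $z\ge1$. This bound is integrable. We may therefore pass to the limit using Eq. (21).

**Transition term.** Assign the fraction $1/(1+e^{-\eta})$ of each transition to its initial level. The fractions of the two directions add up to one. The transition term is then at most $\sum_iw_i\mathcal T_i$, with
$$\mathcal T_i=\frac b{2\beta}\int\omega^2B(2\eta)\,(f_j-f_i)^2\,d\mu_i .$$
In a window, the expansions of Appendix B give $\mathcal T_i=D_*[z^{-5}\phi'^2+o(1)]$. The change of $\tau_\ell$ is negligible there by the same estimates as in Eq. (35).

For arbitrary levels we use three facts:

- $(f_j-f_i)^2\le C\min(1,\eta^2+\Delta_\ell^2)$.
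- $B(2\eta)\le1+2|\eta|$, and $B(2\eta)\le Ce^{-3|\eta|/2}$ for $\eta<0$.
- If $u>\tau_\ell+M+1$, then $f_j\ne f_i$ requires $\eta\le-(u-\tau_\ell-M-1)$.

For $\ell\ge1$ they imply
$$w_i\mathcal T_i\le C\ell\,e^{\tau_\ell}e^{-|u-\tau_\ell|/2}\Big[\frac{y}{n^3\ell^5}+\frac{\Delta_\ell^2}{yn^2}\Big].$$
For $\ell>\ell_1$, the first term corresponds to the density $Cz^{-4}e^{\bar t_c}e^{-|t-\bar t_c|/2}$, which is integrable because $5\nu>3$. The second term sums to $O(y^{-3/2}e^{u_*})=O(\mathcal G_*/u_*^3)$.

For $\ell\le\ell_1$ we use instead $\omega\le1/2$. This replaces the bracket by $1/n^2$, and $\ell$ by $2\ell+1$. The total is again $O(\ell_1^2y^{-1/2})=o(\mathcal G_*)$.

**The limit.** Dominated convergence now gives
$$\limsup\frac{\mathcal G}{\mathcal G_*}\le\int_0^\infty\frac{dz}{z^4}\int dt\,e^t\Big[\phi'(t-\bar t_c)^2+e^{-q(t-t_c)}\phi(t-\bar t_c)^2\Big].$$
The region $z>Z$ contributes at most $C_\phi\big[Z^{-3}e^{t_c(Z)}+e^{-Z^2-kt_c(Z)}\big]$, with $C_\phi$ independent of $Z$. This vanishes as $Z\to\infty$, leaving
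$$\limsup\frac{\mathcal G}{\mathcal G_*}\le\int_0^\infty z^{-4}e^{t_c}dz\ \int\big(e^t\phi'^2+e^{-kt}\phi^2\big)dt .$$

Finally, let $\phi$ approach $\mathcal R$ by moving the cutoffs to $\pm\infty$. Their cost vanishes, since $1-\mathcal R$ and $\mathcal R'$ are $O(e^{-t})$ at $+\infty$ and $\mathcal R$ decays doubly exponentially at $-\infty$. By Eq. (24), the last integral tends to $j_\nu$. The upper bound thus equals the lower bound (26), which completes the proof of Eq. (27).
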